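# A Brauer–Siegel theorem for elliptic curves whose coefficients have few distinct zeros

Claude

*Autonomous unpublished manuscript*

**Abstract –** Let $K$ be a global function field of characteristic $p\ge5$. We consider elliptic curves $E/K$ with $j(E)\notin K^p$ whose invariants $c_4,c_6$ have only $o(\log H)$ distinct zeros, where $H$ is the exponential differential height. We also consider Hessian and Legendre curves whose parameter $u$ has $o(\deg u)$ distinct zeros and poles. For every such curve, we prove that the special value of the $L$-function is $H^{o(1)}$ and that the Tate–Shafarevich group contains a finite $p$-group of order at least $H^{1-o(1)}$. When the Tate–Shafarevich group is finite, it has order $H^{1+o(1)}$ and the regulator is $H^{o(1)}$. These estimates are uniform in $K$. The proof bounds the exponent of Witt vector cohomology and needs no formula for the $L$-function. It also yields a Brauer–Siegel theorem for Jacobians of higher dimension.

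*Math. Subj. Classification:* 11G05, 11G40, 14F22, 14F30, 14G10.

## Introduction

Let $K$ be the function field of a smooth, projective, geometrically connected curve $C$ of genus $g$ over $\mathbb F_q$, in characteristic $p\ge5$. For an elliptic curve $E/K$, write $Ш(E)$ for its Tate–Shafarevich group, $\operatorname{Reg}(E)$ for its regulator, $H(E)$ for its exponential differential height, and $L^*(E)$ for the special value of its $L$-function. If $Ш(E)$ is finite, the *Brauer–Siegel ratio* of $E$ is
$$\mathfrak{Bs}(E)=\frac{\log\big(|Ш(E)|\cdot\operatorname{Reg}(E)\big)}{\log H(E)}.$$
Assuming finiteness of $Ш$, Hindry and Pacheco [HP] showed that the limit points of this ratio lie in $[0,1]$. They conjectured that $0$ is one of them. The difficulty in proving that the ratio tends to $1$ along a given family is to bound $L^*(E)$ from below.

Such bounds are known for Frobenius twists and for certain Kummer and Artin–Schreier towers [HP, Gr1, Gr2, Ul2, GW, AGTT]. In these towers, a large group of automorphisms splits the cohomology into pieces of bounded rank, which are then computed. For instance, Griffon [Gr1] treats the Hessian curves $y^2+xy-t^dy=x^3$ by means of Jacobi sums.

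We show that neither the automorphisms nor the computation is needed. What matters about $t^d$ is that it has few distinct zeros and poles. For an integer $r\ge2$, put
$$\eta=\sqrt{(\log r)/r},\qquad s=\big\lceil 6\sqrt{r\log r}\,\big\rceil .$$

**Theorem 1 –** *Let $u\in K\smallsetminus K^p$ have degree $d$, and $m$ distinct zeros and poles over $\overline{\mathbb F}_q$. Let $E$ be one of the curves*
$$y^2+xy-uy=x^3,\qquad y^2=x(x-1)(x-u).$$
*If $r\ge2$ and $p^r(m+g)\le d$, then, with absolute implied constants:*

1. $L^*(E)=H(E)^{O(\eta)}$;
2. $|Ш(E)[p^s]|\ge H(E)^{1-O(\eta)}$;
3. *if $Ш(E)$ is finite, then $|Ш(E)|=H(E)^{1+O(\eta)}$ and $\operatorname{Reg}(E)=H(E)^{O(\eta)}$, so that $\mathfrak{Bs}(E)=1+O(\eta)$.*

There is a version for arbitrary elliptic curves. Write $H(E)=q^{h}$. Let $m(E)$ be the number of geometric points of $C$ at which the invariant $c_4c_6$ of a minimal model vanishes. These are the points where the fibre is additive, or is smooth with $j\in\{0,1728\}$.

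**Theorem 2 –** *Let $E/K$ be an elliptic curve with $j(E)\notin K^p$. If $r\ge2$ and $p^r(m(E)+g)\le h$, then the three conclusions of Theorem 1 hold for $E$.*

Thus, over a fixed field $K$, curves with $j\notin K^p$ whose Brauer–Siegel ratio stays below $1-\varepsilon$ must have $m(E)\gg_{\varepsilon,K}h$.

Here are some special cases.

- For any finite set $S$ of places, Theorem 1 applies to all $S$-units $u\notin K^p$ of large degree, with $\eta\to0$ as $\deg u\to\infty$.
- For $u=t^d$, the group $Ш(E)$ is known to be finite. We recover the Brauer–Siegel theorems of [Gr1, Gr2] and find that the large factor is $Ш$. The error term $(\log\log d/\log d)^{1/4-\epsilon}$ of [Gr1] is replaced by $(\log\log d/\log d)^{1/2}$.
- For fixed $r$, one may take $u=t\cdot v(t)^{p^{r+1}}$ with $v\in\mathbb F_q[t]$ an *arbitrary* nonconstant polynomial. The number of parameters is then proportional to $h$, and the estimates hold for every member of the family. The Newton polygons of all these curves lie within $O(\eta h)$ of a straight line (Proposition 4.1). For a generic curve of large height the deviation is $h+g-1$ [LLSTT].
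- The Legendre curves of Theorem 1 have numerical conductor $N\le q^{d+2m}$ and height $H\ge q^{d/2}$. Hence they all satisfy $|Ш|\ge N^{1/2-O(\eta)}$. This is the exponent in the upper bound of Goldfeld and Szpiro, which de Weger conjectured to be sharp (see the introduction of [GW]).

The method also applies in higher dimension. Four-term curves are defined in §1.1; the case $u=t^d$ of the next statement is studied in [Ul2, §10].

**Theorem 3 –** *Fix $K$ and a four-term curve over $\mathbb F_q(t)$ whose coefficients are monomials in $t$. Suppose that its normalisation is smooth, that its Jacobian $J$ has positive stable height, and that $p>2\dim J+1$. Let $J_u/K$ be the base change of $J$ along $t\mapsto u$. Let $u$ run through elements of $K\smallsetminus K^p$ with $\deg u\to\infty$, with $o(\deg u)$ distinct zeros and poles, and with $Ш(J_u)$ finite. Then $\mathfrak{Bs}(J_u)\to1$.*

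**Remark.** Parts (1) and (2) of Theorems 1 and 2 are unconditional. We do not prove any new case of the finiteness of $Ш$, and we do not decide the conjecture of Hindry and Pacheco.

We now outline the proof. Let $X$ be the elliptic surface attached to $E$. The main step is to show that $H^2(X,W_r\mathcal O)$, which is killed by $p^r$, is almost killed by the much smaller power $p^s$. Frobenius acts on this group through a sum of terms, each a multinomial coefficient times a monomial in the coefficients of $E$. A count of $p$-adic digits shows that almost all these multinomial coefficients are highly divisible by $p$. When the coefficients of $E$ have few zeros, Riemann–Roch provides cocycles on which the remaining terms vanish. From this one bound we deduce both the estimate for $L^*(E)$ and the existence of many Brauer classes.

Several ingredients come from earlier work. Bounding $L^*$ through $p$-adic slopes is the approach of [HP, Gr1, Ul2]. The Čech computation in §3 follows Stienstra's computation of Artin–Mazur formal groups [St]. The complexes in §5 are Nygaard's [Ny], and the link between Witt vector cohomology and the Brauer group goes back to Artin and Milne [Mi].

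In §1 we introduce the curves and their invariants. The digit count and the cocycles are in §2, and the bound on Witt vector cohomology is in §3. We treat the special value in §4 and the Tate–Shafarevich group in §5.

**Notations.** We write $q=p^f$ and $W=W(\mathbb F_q)$. Except in the proof of Theorem 3, the constants in $O(\cdot)$ and $\ll$ depend only on the degree $e$ of the plane curve under consideration. For cubics they are therefore absolute.

## 1. Four-term curves

### 1.1 Definition and examples

Consider a form of degree $e\ge3$ in $x=(x_0,x_1,x_2)$,
$$\Phi=\sum_{i=0}^3\gamma_i\,x^{w_i},\qquad \gamma_i\in K^\times .$$
We require either that any three of the vectors $w_i\in\mathbb Z^3$ be linearly independent, or that the monomials be $x_1^2x_2,\ x_0^3,\ x_0x_2^2,\ x_2^3$. We call the second possibility the *Weierstrass case*.

Let $\nu\in\mathbb Z^4$ generate the relations $\sum\nu_iw_i=0$. Then $\sum\nu_i=0$. Put $u_\Phi=\prod\gamma_i^{\nu_i}$.

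**Definition 1.1.** A *four-term curve* is a geometrically integral curve $\Phi=0$ as above, with $u_\Phi$ nonconstant.

If $u_\Phi$ is constant, rescaling the variables over $\overline K$ makes all the coefficients constant. The last condition is therefore automatic for non-isotrivial curves.

Set $D_i=\operatorname{div}\gamma_i-\min_j\operatorname{div}\gamma_j$. These four effective divisors have the same degree $d_0$. Let $S$ be the union of their supports. We work with integers $d,m,r$ such that
$$d_0\le d,\qquad \deg S\le m,\qquad r\ge2,\qquad p^r(m+g)\le d. \tag{H}$$

**Lemma 1.2 –** *Each curve in Theorems 1 and 2 has $j\notin K^p$, and has a four-term cubic model satisfying* (H) *with the given $r$ and with $d\ll h$.*

*Proof.* The Hessian equation already has the required shape. In the Legendre equation, substituting $y=(x-1)z$ gives $xz^2-z^2-x^2+ux=0$. In both cases $d_0=\deg u$, and $S$ is the set of zeros and poles of $u$. The $j$-invariant is a rational function of $u$ of degree $4$ or $6$, hence is separable. Finally $12h\ge\deg j\ge4\deg u$.

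For Theorem 2, view $c_4,c_6$ as nonzero sections of $\omega^4,\omega^6$, where $\omega$ is the Hodge bundle, of degree $h$. Write $m_0=m(E)$ and $N=\lfloor\frac14\operatorname{div}c_4\rfloor$, so that $h-m_0\le\deg N\le h$. Choose an effective divisor $Z$ supported on the zeros of $c_4$ with $2g\le\deg Z\le2g+m_0$. By Riemann–Roch, $\omega$ has a rational section $\lambda$ with divisor $N-Z+N'$, where $N'\ge0$ and $\deg N'\le2g+2m_0$.

Take the model $y^2=x^3-27c_4\lambda^{-4}x-54c_6\lambda^{-6}$. Its coefficients have poles bounded by $6(N+N')$, so $d_0\le6(h+2g+2m_0)\le7h$. Also $\deg S\le3m_0+2g$. Thus (H) holds with $d=7h$ and $m=3m_0+2g$. ∎

### 1.2 Invariants of the elliptic surface

Let $E/K$ be an elliptic curve with $j(E)\notin K^p$, and let $\pi:X\to C$ be its minimal regular model. We use the following standard facts [Ul1, SS]. One has
$$H^1(X,\mathcal O)=H^1(C,\mathcal O),\qquad p_g=h+g-1,\qquad b_1=2g,\qquad b_2=12h+4g-2,$$
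and $\operatorname{Br}(X)\simeq Ш(E)$. The $L$-function is a polynomial $L(E,T)=\prod(1-\alpha_iT)\in\mathbb Z[T]$ with $|\alpha_i|=q$. The Frobenius eigenvalues on $H^2(X)$ are the $\alpha_i$, together with numbers of the form $q\cdot(\text{root of unity})$. The special value is
$$L^*(E)=\prod_{\alpha_i\ne q}(1-\alpha_i/q)>0 .$$

The invariants $c_4,c_6$ of a ternary cubic are forms of degrees $4,6$ in its coefficients. So for a four-term cubic satisfying (H) we have $h\le d$, and hence $b_2\ll d$.

**Lemma 1.3 –** *The groups $H^2_{\rm cris}(X/W)$ and $H^3_{\rm cris}(X/W)$ are torsion-free, and $|H^2(X,W_r\mathcal O)|=q^{rp_g}$ for all $r$.*

*Proof.* Since $j(E)\notin K^p$, the Kodaira–Spencer class of $E$ is nonzero. The connecting map $H^0(E,\Omega^1_{E/K})\to H^1(E,\mathcal O)\otimes\Omega^1_K$ is therefore injective. So a global $1$-form on $X$ is the pull-back of a rational form on $C$. Restriction to the zero section shows that this form is regular. Hence $h^0(\Omega^1_X)=g$ and $\dim H^1_{\rm dR}(X)\le2g$. By Poincaré duality, $\dim H^3_{\rm dR}(X)\le2g$ as well.

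Both $H^1_{\rm cris}$ and $H^3_{\rm cris}$ have rank $2g$. The first assertion now follows from the exact sequences
$$0\to H^i_{\rm cris}/p\to H^i_{\rm dR}\to H^{i+1}_{\rm cris}[p]\to0\qquad(i=1,3).$$

The map $H^1(X,W_r\mathcal O)\to H^1(X,\mathcal O)$ is onto, because this holds on $C$. The second assertion follows by induction on $r$. ∎

### 1.3 Torsion and Tamagawa number

Let $\tau=\prod_vc_v$ be the Tamagawa number of $E$. We normalise the height pairing to take rational values, as in [SS, Ul2].

**Lemma 1.4 –** *One has $|E(K)_{\rm tors}|\le\tau$ and $\operatorname{Reg}(E)\ge\tau^{-2}$. If $E$ is a four-term cubic satisfying* (H), *then $\log\tau\ll\eta d\log q$.*

*Proof.* The sections meeting the identity component of every fibre form a subgroup of index at most $\tau$. On this subgroup the height pairing is integral, and every nonzero point has height at least $2h$ [SS]. This gives the first two bounds.

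Let $\delta_v$ be the valuation of the minimal discriminant at a bad place $v$. Then $c_v\le\delta_v$ and $\sum\delta_v\deg v\le12d$. Put $n=\lfloor r/f\rfloor$. If $n<3$, then $\log\tau\le12d\ll df/r$.

Suppose $n\ge3$. The number of places of degree at most $n/2$ is $\ll(g+1)q^{n/2}\le dp^{-r/2}\ll d/n$. So there are $O(d/n)$ bad places in all. Since $\log\delta_v\le\log n+\delta_v/n$, we get $\log\tau\ll d(\log n)/n\ll df(\log r)/r$.

In both cases we conclude using $f\le\log q$. ∎

## 2. Preliminaries for the computation of Witt vector cohomology

In §2 and §3 we fix a four-term curve $\Phi=0$ of degree $e$ satisfying (H). Let $\mathcal A$ be the set of $a\in\mathbb Z_{>0}^3$ with coordinate sum $e$. The monomials $x^{-a}$, for $a\in\mathcal A$, form a basis of $H^2(\mathbb P^2,\mathcal O(-e))$.

### 2.1 Multinomial coefficients

Let $a\in\mathcal A$ and $Q=p^k$ with $0\le k<r$. Denote by $\mathcal K(a,Q)$ the set of $\kappa\in\mathbb Z_{\ge0}^4$ such that
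$$b(\kappa):=Qa-\sum\kappa_iw_i\in\mathcal A .$$
Every such $\kappa$ has $\sum\kappa_i=Q-1$. Put $\mu_\kappa=(Q-1)!/\prod\kappa_i!$, and call $\kappa$ *light* if $\operatorname{ord}_p\mu_\kappa\le k-s$.

**Lemma 2.1 –** *The set $\mathcal K(a,Q)$ has $O(Qr^{-9/2})$ light elements.*

*Proof.* We may assume $k\ge1$. Let $\sigma(n)$ be the sum of the base $p$ digits of $n$. By Legendre's formula,
$$\operatorname{ord}_p\mu_\kappa=\frac1{p-1}\sum_i\sigma(\kappa_i)-k .$$
So a light $\kappa$ has a coordinate with $\sigma(\kappa_i)/(p-1)\le k/2-s/4$.

In the Weierstrass case, this cannot be the coordinate attached to $x_1^2x_2$. That coordinate equals $(Q-1)/2$, whose $k$ digits all equal $(p-1)/2$. Hence in every case the three vectors $w_j$ with $j\ne i$ are independent, and $\kappa$ is determined by $i$, $\kappa_i$ and $b(\kappa)$.

The digits of a uniformly random integer in $[0,Q)$ are independent, with mean $(p-1)/2$. By Hoeffding's inequality, the number of possible values of $\kappa_i$ is at most $Q\exp(-s^2/8k)\le Qr^{-9/2}$. ∎

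### 2.2 Lifting the equation

Choose a smooth projective lift $\tilde C$ of $C$ to $W$. Lift each place of $S$ to a closed subscheme of $\tilde C$ that is finite étale over $W$. Every divisor supported on $S$ then has a lift, which we denote by the same letter.

Let $Z\ge0$ be a multiple of a place of $S$ with $2g\le\deg Z\le2g+m$, and put $\mathcal L=\mathcal O_{\tilde C}(D_0+Z)$. On $C$, the function $\gamma_i/\gamma_0$ is a section of $\mathcal L(-D_i)$. This bundle has degree $\deg Z>2g-2$, so the section lifts to
$$\tilde\gamma_i\in H^0(\tilde C,\mathcal L(-D_i))\subset H^0(\tilde C,\mathcal L).$$
We set $\tilde\Phi=\sum\tilde\gamma_ix^{w_i}$ and $\tilde\gamma^\kappa=\prod\tilde\gamma_i^{\kappa_i}$.

Write $S=S_+\sqcup S_-$, where $S_-$ is the set of poles of $u_\Phi$. Since $\operatorname{div}u_\Phi=\sum\nu_iD_i$ is nonzero, both sets are nonempty. The two open sets $\tilde C\smallsetminus S_\pm$ are thus affine, and they cover $\tilde C$. This cover gives a surjection
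$$\operatorname{cl}:R:=H^0(\tilde C\smallsetminus S,\mathcal L^{-1})\longrightarrow H^1(\tilde C,\mathcal L^{-1}),$$
which kills every section that is regular along $S_+$ or along $S_-$. Its target is a free $W$-module, because $H^0(C,\mathcal L^{-1})=0$.

### 2.3 Adapted cocycles

For $\xi\in R$ and $\kappa\in\mathcal K(a,Q)$, the product $\xi^Q\tilde\gamma^\kappa$ again lies in $R$. We say that $\xi$ is *adapted to $(a,Q)$* if $\operatorname{cl}(\xi^Q\tilde\gamma^\kappa)=0$ for every light $\kappa\in\mathcal K(a,Q)$. This property is preserved under multiplication by $W$.

The next proposition is where the smallness of $S$ is used.

**Proposition 2.2 –** *The $W$-module $R$ is generated by the elements adapted to $(a,Q)$ together with $O(dr^{-9/2})$ further elements.*

*Proof.* We may assume that there is a light element $\kappa^*$. Since $b(\kappa)$ is bounded, there is a constant $c=c(e)\ge0$ with the following property: for each light $\kappa$ there is a real number $t$ such that
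$$|\kappa_i-\kappa^*_i-t\nu_i|\le c\qquad\text{for all } i.$$
Number the light elements $\kappa^1,\dots,\kappa^N$ so that the corresponding real numbers satisfy $t_1\le\dots\le t_N$. Define
$$\Delta_l=\Big\lfloor\frac1Q\sum_i(\kappa_i^*+t_l\nu_i-c)D_i\Big\rfloor .$$
These divisors have three properties:

- $Q\Delta_l\le\sum_i\kappa^l_iD_i$;
- as $l$ grows, $\Delta_l$ is nondecreasing on $S_+$ and nonincreasing on $S_-$;
- $\deg\Delta_l\ge d_0-(1+4c)d_0/Q-m$.

Consider the submodules of $R$ given by
$$A_l=H^0(\tilde C\smallsetminus S_-,\mathcal L^{-1}(\Delta_l)),\qquad B_l=H^0(\tilde C\smallsetminus S_+,\mathcal L^{-1}(\Delta_l)).$$
By the second property, the $A_l$ increase and the $B_l$ decrease. By the first, $\xi^Q\tilde\gamma^{\kappa^l}$ is regular along $S_+$ if $\xi\in A_l$, and along $S_-$ if $\xi\in B_l$. So an element lying in $A_l\cup B_l$ for every $l$ is adapted.

Let $R_0=\bigcap_l(A_l+B_l)$. For $\xi\in R_0$, write $\xi=\xi_l^++\xi_l^-$ with $\xi^+_l\in A_l$ and $\xi^-_l\in B_l$. Then
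$$\xi=\xi_1^++\sum_{l=1}^{N-1}(\xi_{l+1}^+-\xi_l^+)+\xi_N^- .$$
The first term lies in every $A_l$, and the last lies in every $B_l$. The term $\xi^+_{l+1}-\xi^+_l=\xi^-_l-\xi^-_{l+1}$ lies in $A_{l'}$ for $l'>l$ and in $B_{l'}$ for $l'\le l$. All these terms are adapted, so $R_0$ is contained in the span of the adapted elements.

It remains to count generators of $R/R_0$. This module embeds in $\bigoplus_lR/(A_l+B_l)$, and $R/(A_l+B_l)=H^1(\tilde C,\mathcal L^{-1}(\Delta_l))$. By Nakayama's lemma, the latter is generated by $h^1(C,\mathcal L^{-1}(\Delta_l))$ elements. Serre duality, the third property and (H) give
$$h^1(C,\mathcal L^{-1}(\Delta_l))\ll d/Q+m+g\ll d/Q .$$
As $W$ is a discrete valuation ring, $R/R_0$ is generated by $O(Nd/Q)$ elements. Lemma 2.1 completes the proof. ∎

## 3. The Witt vector cohomology

Let $X$ be a smooth projective surface over $\mathbb F_q$ with the same function field as the curve $\Phi=0$. Put $M_r=H^2(X,W_r\mathcal O)$.

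**Theorem 3.1 –** *Under* (H), *one has $\log|p^sM_r|\ll(d/r)\log q$.*

The proof occupies the rest of this section.

### 3.1 Ghost components

Let $\tilde P=\tilde C\times_W\mathbb P^2_W$, and let $\tilde I\simeq\mathcal L^{-1}\boxtimes\mathcal O(-e)$ be the ideal sheaf defined by $\tilde\Phi$. Let $I$ be its image on $P=C\times\mathbb P^2$, and $Y\subset P$ the surface that $I$ defines. We write $W_r\tilde I$ for the sheaf of Witt vectors of length $r$ with components in $\tilde I$. Put
$$\Lambda_r=H^3(\tilde P,W_r\tilde I),\qquad \Lambda=\Lambda_1=\bigoplus_{a\in\mathcal A}H^1(\tilde C,\mathcal L^{-1})\,x^{-a}.$$
The ghost components $(y_i)\mapsto\sum_{i\le n}p^iy_i^{p^{n-i}}$ induce additive maps $\operatorname{gh}_n:\Lambda_r\to\Lambda$ for $0\le n<r$. They satisfy $\operatorname{gh}_nV=p\operatorname{gh}_{n-1}$. Since $H^4(\tilde P,\tilde I)=0$, we have exact sequences
$$\Lambda_{r-1}\xrightarrow{\ V\ }\Lambda_r\xrightarrow{\ \operatorname{gh}_0\ }\Lambda\to0. \tag{3.1}$$

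**Lemma 3.2 –** *There is a surjective homomorphism $\Lambda_r\to M_r$ which kills every $\alpha$ such that $\operatorname{gh}_n(\alpha)\in p^{n+1}\Lambda$ for all $n<r$.*

*Proof.* Blowing up points does not change $M_r$. So we may assume that there is a morphism $\psi:X\to Y$, birational onto a component of $Y$. The cokernel of $\mathcal O_Y\to\psi_*\mathcal O_X$ has support of dimension at most one, and $R^1\psi_*\mathcal O_X$ has finite support. Hence $H^2(Y,\mathcal O)\to H^2(X,\mathcal O)$ is onto.

Since $H^2(P,\mathcal O)=H^3(P,\mathcal O)=0$, we have maps
$$\Lambda_r\to H^3(P,W_rI)\simeq H^2(Y,W_r\mathcal O)\to M_r .$$
Both arrows are onto for $r=1$. They are onto for all $r$ by induction, using (3.1) and its analogues.

Next, the ghost map is an isomorphism of sheaves
$$W_r(p\tilde I)\xrightarrow{\ \sim\ }\prod_{n<r}p^{n+1}\tilde I.$$
Indeed $i+p^{n-i}\ge n+1$, so that $p^iy_i^{p^{n-i}}\in p^{n+1}\tilde I$ whenever $y_i\in p\tilde I$. One can therefore solve uniquely for $y_0,y_1,\dots$ in turn.

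Consequently, any $\alpha$ as in the statement has the same ghost components as some $\alpha'$ in the image of $H^3(\tilde P,W_r(p\tilde I))$. Since $\Lambda$ is torsion-free, induction on (3.1) shows that an element of $\Lambda_r$ is determined by its ghost components. Thus $\alpha=\alpha'$, and $\alpha'$ vanishes in $H^3(P,W_rI)$. ∎

### 3.2 Proof of Theorem 3.1

Let $\Omega=(\tilde C\smallsetminus S)\times\{x_0x_1x_2\ne0\}$. The product of our cover of $\tilde C$ with the standard cover of $\mathbb P^2$ gives a Čech map $H^0(\Omega,\mathcal F)\to H^3(\tilde P,\mathcal F)$, functorial in the abelian sheaf $\mathcal F$.

For $\xi\in R$ and $a\in\mathcal A$, let $[\xi,a]\in\Lambda_r$ be the class of the Teichmüller representative of $\xi\tilde\Phi x^{-a}\in\tilde I(\Omega)$. With $Q=p^k$, its $k$-th ghost component is the class of $\tilde\Phi\cdot\xi^Q\tilde\Phi^{Q-1}x^{-Qa}$. Expanding $\tilde\Phi^{Q-1}$ gives
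$$\operatorname{gh}_k[\xi,a]=\sum_{\kappa\in\mathcal K(a,Q)}\mu_\kappa\operatorname{cl}(\xi^Q\tilde\gamma^\kappa)\,x^{-b(\kappa)}. \tag{3.2}$$
Multiplying $\xi$ by $w\in W$ multiplies this by $w^Q$. If $\xi$ is adapted to $(a,Q)$, the light terms vanish, and therefore
$$p^s\operatorname{gh}_k[\xi,a]\in p^{k+1}\Lambda. \tag{3.3}$$

Fix $n<r$. For each $i\le n$ and $a\in\mathcal A$, let $\xi$ run over the $W$-multiples of the generators of $R$ given by Proposition 2.2 for $(a,p^{n-i})$. By (3.1), the classes $V^i[\xi,a]$ generate the group $\Lambda_r$ modulo the image of $V^{n+1}$. That image is killed by $\operatorname{gh}_n$. Moreover,
$$\operatorname{gh}_nV^i[\xi,a]=p^i\operatorname{gh}_{n-i}[\xi,a].$$
By (3.3), the adapted $\xi$ contribute nothing to $p^s\operatorname{gh}_n(\Lambda_r)$ modulo $p^{n+1}\Lambda$. So the image of $p^s\Lambda_r$ in $\Lambda/p^{n+1}\Lambda$ lies in a $W$-submodule with $O(r\cdot dr^{-9/2})$ generators. Such a submodule has length $O(dr^{-5/2})$.

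By Lemma 3.2, $p^sM_r$ is a quotient of the image of $p^s\Lambda_r$ in $\prod_{n<r}\Lambda/p^{n+1}\Lambda$. Hence $\log|p^sM_r|\ll dr^{-3/2}\log q$. ∎

## 4. Bounds on the special value

### 4.1 Slopes

Let $X$ be as in §3. The *slopes* of $X$ are the $p$-adic valuations of the Frobenius eigenvalues on $H^2(X)$, normalised so that $q$ has valuation $1$. Let $\lambda_1,\dots,\lambda_b$ be the slopes smaller than $1$, and set
$$\theta(X)=\sum_{i=1}^b(1-\lambda_i).$$
This is the largest vertical distance from the Newton polygon of $H^2(X)$ to the line of slope $1$ joining its endpoints.

**Proposition 4.1 –** *Under* (H), *one has $\theta(X)\ll\eta\,(b+d)$.*

*Proof.* Let $M$ be $H^2(X,W\mathcal O)$ modulo torsion. By [Il, II.2.13 and II.3.5], $M$ is a free $W$-module of rank $b$ on which $F$ has slopes $\lambda_1,\dots,\lambda_b$. Since $V=pF^{-1}$, the module $M/V^rM$ has length $r\theta(X)$.

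This module is a quotient of $M_r=H^2(X,W\mathcal O)/V^r$, and it is generated by $b$ elements. Therefore $q^{r\theta(X)}\le q^{sb}\,|p^sM_r|$. Now apply Theorem 3.1 and note that $s/r\ll\eta$. ∎

Let $\prod(1-\alpha_iT)\in\mathbb Z[T]$ be any factor of the characteristic polynomial of Frobenius on $H^2(X)$. The product of the $1-\alpha_i/q$ over $\alpha_i\ne q$ is a nonzero element of $\mathbb Z[1/p]$. Its normalised valuation is at least $-\theta(X)$. Hence
$$\Big|\prod_{\alpha_i\ne q}(1-\alpha_i/q)\Big|\ge q^{-\theta(X)}. \tag{4.1}$$

### 4.2 The special value of an elliptic curve

**Theorem 4.2 –** *Let $E$ be an elliptic curve with $j(E)\notin K^p$, given by a four-term cubic satisfying* (H). *Then*
$$|\log L^*(E)|\ll\eta d\log q\qquad\text{and}\qquad\operatorname{rank}E(K)\ll df/r .$$

*Proof.* Since $b\le b_2\ll d$, the lower bound on $L^*(E)$ follows from Proposition 4.1 and (4.1). The other two bounds come from the explicit formula, as in [Br, HP]. We give the argument because we need uniformity in $K$.

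Put $z_i=\alpha_i/q$ and $S_k=\sum z_i^k$. Let $\rho_{\rm an}$ be the number of $z_i$ equal to $1$; by Tate's inequality, $\operatorname{rank}E(K)\le\rho_{\rm an}$. There are $O(d)$ numbers $z_i$. Set $n=\lfloor r/f\rfloor$. If $n<3$, the trivial bounds $\rho_{\rm an}\ll d$ and $\log L^*(E)\le O(d)$ suffice.

Suppose $n\ge3$. The trace formula and the Hasse–Weil bounds give
$$|S_k|\le2q^{-k/2}|C(\mathbb F_{q^k})|\le4(g+1)q^{k/2}.$$
For $1\le k\le n$, this is at most $4dp^{-r/2}\ll d/n^2$. The Fejér kernel $\sum_{|k|<n}(1-|k|/n)z^k$ is nonnegative on the unit circle and equals $n$ at $z=1$. Summing it over the $z_i$ gives $n\rho_{\rm an}\ll d$, which proves the rank bound.

Now let $y=n^{-1/n}$. On the unit circle, $|1-z|\le y^{-1/2}|1-yz|$. Hence
$$\log L^*(E)\le O(d)\log\frac1y+\rho_{\rm an}\log\frac1{1-y}+\sum_{k\ge1}\frac{y^k|S_k|}k .$$
The first two terms are $O(d(\log n)/n)$. In the sum, the terms with $k\le n$ contribute $O(d/n)$. The others contribute $\ll dy^n/(n(1-y))\ll d/n$. Finally, $d(\log n)/n\ll df(\log r)/r\ll\eta d\log q$. ∎

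## 5. Analogue of the Brauer–Siegel theorem

### 5.1 From Witt vectors to Brauer classes

The following inequality needs no assumption on the equation of $E$, and no finiteness hypothesis.

**Proposition 5.1 –** *Let $E/K$ be an elliptic curve of rank $\rho$ with $j(E)\notin K^p$. Let $X$ be its minimal regular model, and put $M_r=H^2(X,W_r\mathcal O)$. For all integers $r,s\ge1$,*
$$|Ш(E)[p^s]|\ \ge\ \frac{q^{\,p_g-sb_2/r}}{|p^sM_r|^2\cdot p^{s(\rho+2)}\cdot\tau}.$$

*Proof.* For $i\ge0$, consider the subcomplex
$$\mathcal N_i=\big[V^iW\mathcal O\to W\Omega^1\to W\Omega^2\big]$$
of the de Rham–Witt complex of $X$. The divided Frobenius $\varphi_1=(V^{-1},F,pF)$ maps $\mathcal N_{i+1}$ to $\mathcal N_i$, and $p\varphi_1$ induces the crystalline Frobenius.

The map $\varphi_1-1:\mathcal N_{i+1}\to\mathcal N_i$ is bijective in degrees $0$ and $2$, since $1-V$ and $1-pF$ are invertible. In degree $1$ it is $F-1$, whose fibre computes flat cohomology with coefficients in $\mathbb Z_p(1)$ [Il, I.5.7.2 and II.5.5]. Writing $G=H^3(X,\mathbb Z_p(1))$, we obtain an exact sequence of finitely generated $\mathbb Z_p$-modules
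$$H^2(\mathcal N_{i+1})\xrightarrow{\varphi_1-1}H^2(\mathcal N_i)\xrightarrow{\ \partial\ }G\to H^3(\mathcal N_{i+1})\xrightarrow{\varphi_1-1}H^3(\mathcal N_i). \tag{5.1}$$
Put $G_i=G/\partial H^2(\mathcal N_i)$. We bound $|G_i[p^s]|$ from below for a suitable $i$, and then from above for every $i$.

*Lower bound.* The quotient of the de Rham–Witt complex by $\mathcal N_i$ is $W_i\mathcal O$. By Lemma 1.3, $H^3_{\rm cris}$ is torsion-free. So the torsion subgroup of $H^3(\mathcal N_i)$ is
$$T_i=\operatorname{coker}(H^2_{\rm cris}\to M_i),\qquad\text{with } T_0=0 .$$
The module $H^2_{\rm cris}$ has $b_2$ generators, so its image in $M_r$ has order at most $q^{sb_2}|p^sM_r|$. Lemma 1.3 then gives
$$|T_r|\ge q^{rp_g-sb_2}/|p^sM_r| .$$
Choose $i<r$ with $|T_{i+1}|/|T_i|\ge|T_r|^{1/r}$. Let $U$ be the kernel of $\varphi_1-1:T_{i+1}\to T_i$. Then $|U|\ge|T_r|^{1/r}$, and $U$ embeds in $G_i$ by (5.1). As $T_{i+1}$ is a quotient of $M_r$, we have $|p^sU|\le|p^sM_r|$. Therefore
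$$|G_i[p^s]|\ge|U|/|p^sU|\ge q^{\,p_g-sb_2/r}/|p^sM_r|^2. \tag{5.2}$$

*Upper bound.* Let $\Sigma$ be the set of irreducible components of closed fibres of $X\to C$ that do not meet the zero section. Let $\delta$ be the corank of $\operatorname{Br}(X)[p^\infty]$.

By the Kummer sequence, $G_{\rm tors}$ is the quotient of $\operatorname{Br}(X)[p^\infty]$ by its divisible part. By the same sequence and the Shioda–Tate formula, $H^2(X,\mathbb Z_p(1))$ has rank $2+\rho+|\Sigma|+\delta$. The module $G$ has this rank too. Indeed, $q$ is not a Frobenius eigenvalue on $H^1$ or $H^3$, so after inverting $p$ these two modules are the kernel and the cokernel of $\varphi_1-1$ on $H^2_{\rm cris}[1/p]$.

The set $\Sigma$ may be large, so we must remove its contribution. Let $\Gamma\in\Sigma$ have normalisation $\Gamma'$. By (5.1) for the curve $\Gamma'$, the group $H^3(\Gamma',\mathbb Z_p(1))$ is the cokernel of $\varphi_1-1$ in degree $2$. Consider the composite
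$$H^2(\Gamma',\mathcal N_i)\to H^2_{\rm cris}(\Gamma'/W)\xrightarrow{\ \rm tr\ }W\xrightarrow{\operatorname{Tr}_{W/\mathbb Z_p}}\mathbb Z_p .$$
The map $\operatorname{tr}$ carries $\varphi_1$ to the Frobenius of $W$, so the composite kills the image of $\varphi_1-1$. Restriction to the curves $\Gamma'$ thus defines a homomorphism $\ell:G\to\mathbb Z_p^\Sigma$ with
$$\ell(\partial y)=\big(\operatorname{Tr}_{W/\mathbb Z_p}(y\cdot\Gamma)\big)_{\Gamma\in\Sigma}.$$

Let $D$ be a geometric component of a member of $\Sigma$, defined over a finite extension $k'$ of $\mathbb F_q$. Choose $w\in W(k')$ with trace $1$ over $\mathbb Z_p$. The class
$$y_D=\sum_{\sigma\in\operatorname{Gal}(k'/\mathbb F_q)}\sigma\big(w\,c_1(D)\big)$$
lies in $H^2_{\rm cris}(X/W)$. It maps to zero in $M_i$, as Chern classes do, so it lifts to $H^2(\mathcal N_i)$. The image of any lift under $\ell\partial$ is the vector $(D\cdot\Gamma)_{\Gamma\in\Sigma}$.

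The cokernel of the intersection matrix of all such $D$ is the direct sum of the geometric component groups of the bad fibres. The quotient of $\mathbb Z^\Sigma$ by the vectors $(D\cdot\Gamma)_\Gamma$ is the group of Galois coinvariants of this finite group. It has the same order as the group of invariants, namely $\tau$. Hence $\ell\partial H^2(\mathcal N_i)$ has index at most $\tau$ in $\mathbb Z_p^\Sigma$.

It follows that $G'=\ker\ell$ has rank $2+\rho+\delta$ and torsion subgroup $G_{\rm tors}$. Also, the image of $G'$ in $G_i$ has index at most $\tau$. Since $|\operatorname{Br}(X)[p^s]|=p^{s\delta}|G_{\rm tors}[p^s]|$, we get
$$|G_i[p^s]|\le|G_i/p^sG_i|\le\tau\,|G'/p^sG'|=\tau\,p^{s(\rho+2)}\,|\operatorname{Br}(X)[p^s]| .$$
Comparing with (5.2) proves the proposition. ∎

### 5.2 The BSD formula

We use the following theorem of Tate, Milne and Kato–Trihan [Mi, KT]. If $A/K$ is an abelian variety with finite Tate–Shafarevich group, then
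$$L^*(A)=\frac{|Ш(A)|\operatorname{Reg}(A)}{H(A)}\cdot\frac{\tau(A)}{q^{(g-1)\dim A}\,|A(K)_{\rm tors}|\,|A^\vee(K)_{\rm tors}|}. \tag{5.3}$$
The normalisations are those of [Ul2, §2.1].

### 5.3 Proofs of the main theorems

*Proof of Theorems 1 and 2.* By Lemma 1.2, $E$ has a four-term cubic model satisfying (H), with $d\log q\ll\log H(E)$. Part (1) follows from Theorem 4.2.

For part (2), we estimate the terms in Proposition 5.1. We have $p_g\ge h-1$, and $1\ll\eta d$ by (H). Moreover:

- $sb_2/r\ll\eta d$;
- $\log|p^sM_r|\ll\eta d\log q$, by Theorem 3.1;
- $s(\rho+2)\log p\ll(s/r)\,df\log p\ll\eta d\log q$, by Theorem 4.2;
- $\log\tau\ll\eta d\log q$, by Lemma 1.4.

Therefore $\log|Ш(E)[p^s]|\ge(1-O(\eta))\log H(E)$.

Now suppose that $Ш(E)$ is finite. By (H), $g+1\ll\eta d$. Formula (5.3), part (1) and Lemma 1.4 give
$$|Ш(E)|\cdot\operatorname{Reg}(E)=H(E)^{1+O(\eta)}.$$
The first factor is at least $H(E)^{1-O(\eta)}$ by part (2). The second is at least $H(E)^{-O(\eta)}$ by Lemma 1.4. Part (3) follows. ∎

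*Proof of Theorem 3.* Here the constants may depend on $K$ and on the fixed curve. Substituting $u$ for $t$ gives a four-term curve with $d_0\ll\deg u$ and $\deg S=o(\deg u)$. So (H) holds with $d\asymp\deg u$ and $r\to\infty$. The differential height is at least the stable height, which is multiplied by $\deg u$ under this base change. Hence $\log H(J_u)\gg d$.

Let $X$ be a regular projective model of the curve, fibred over $C$. The numerator of $L(J_u,T)$ divides the characteristic polynomial of Frobenius on $H^2(X)$, and it accounts for all slopes different from $1$. Since $p>2\dim J+1$, the variety $J_u$ is tamely ramified. It has $O(d)$ geometric points of bad reduction, so this numerator has degree $O(d)$.

Proposition 4.1 now gives $\theta(X)=o(d)$. The denominator of $L(J_u,T)$ is bounded at $T=q^{-1}$, so (4.1) yields $|L^*(J_u)|\ge H(J_u)^{-o(1)}$.

For $p>2\dim J+1$ one has $\tau(J_u)=H(J_u)^{o(1)}$ by [HP, Prop. 6.8]. Thus (5.3) gives $\liminf\mathfrak{Bs}(J_u)\ge1$. The inequality $\limsup\mathfrak{Bs}\le1$ holds for all abelian varieties of fixed dimension over $K$ with finite $Ш$ [HP, Cor. 1.13]. ∎
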